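# A direct recursion for counting edge colorings when $q\ge 3\Delta-1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Chen, Wang, Zhang and Zhang (2025) that counting proper $q$-edge colorings of graphs of maximum degree $\Delta$ admits a fully polynomial-time approximation scheme (**FPTAS**) when $q\ge 3\Delta$.

The algorithm truncates an explicit recursion for a ratio of two counts. Its analysis is one contraction lemma, and it uses no outside results. It works for $q\ge 3\Delta-1$ and lowers the exponent of the running time from $\Delta^{O(\Delta\log\Delta)}$ to $O(\Delta\log\Delta)$.

The same lemma gives strong spatial mixing in this range on all graphs. The earlier paper proved it on trees for $q>(3+o(1))\Delta$.

## 1 Introduction

Randomized algorithms for edge colorings are ahead of deterministic ones. On graphs of maximum degree $\Delta$, Glauber dynamics mixes rapidly with $(2+o(1))\Delta$ colors [WZZ24, Haq26]. Deterministic algorithms for vertex colorings, applied to the line graph, need about $4\Delta$ colors [LSS19, YZ26], or $3.618\Delta$ for large $\Delta$ [CFGZZ24]. The main theorem of Chen, Wang, Zhang and Zhang [CWZZ25] lowers this to $3\Delta$. We give a short, self-contained proof of that theorem, including its list version.

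**Theorem 1 (Informal).** *For fixed $\Delta$ and $q\ge 3\Delta-1$, counting the proper $q$-edge colorings of graphs of maximum degree $\Delta$ admits an **FPTAS**.*

The proof in [CWZZ25] establishes coupling independence, imports a marginal lower bound from [GKM15], and applies the main theorem of [CFGZZ24]. That theorem derives decay of total influence and then solves a recursive family of linear programs, each simulating a coupling on a large ball. Shao and Shi [SS26] have since derived zero-freeness for edge colorings, again starting from coupling independence. Our proof works directly with numbers of colorings and needs none of these steps.

The proof also yields strong spatial mixing.

**Theorem 2 (Informal).** *For $q\ge 3\Delta-1$, uniform proper $q$-edge colorings have exponential strong spatial mixing on all graphs of maximum degree $\Delta$.*

In [CWZZ25] this is shown for trees and $q>(3+o(1))\Delta$, by a separate argument based on Jacobians and the matrix trickle-down method. Their result on weak spatial mixing concerns a different range of $q$, and we do not treat it.

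### 1.1 Technical contribution

**An explicit recursion.** We compare the number of colorings that avoid color $a$ at a vertex with the number that avoid color $b$ there. The starting identity, (5) below, is the scalar counterpart of the coupling in [CWZZ25, Section 4.1], which builds on Chen and Gu [CG24]. Two ideas come from that coupling: cancelling the common part of the two counts edge by edge, and splitting what remains into two discrepancies. We show that they give a closed recursion that can be run as it stands. Truncating such recursions is the method of [Wei06, BG06, GK07], and ratios indexed by two colors are used for vertex colorings in [LSS19, LY26].

**A cap computed by the recursion.** The recursion multiplies pairs of estimates, which creates a quadratic error term. Near $q=3\Delta$ the margin for contraction is only of order $1/\Delta$, too small to absorb this term. We therefore cap each estimated probability. Capping at a known constant is a familiar device, but our cap is proportional to another ratio that the recursion estimates. This gives contraction for errors of every size, so the recursion can start from the estimate $1$.

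### 1.2 Organization of the paper

Section 2 fixes notation, Section 3 gives the recursion and the contraction lemma, and Section 4 gives the **FPTAS**. This completes the proof of the main theorem. Section 5 deduces strong spatial mixing. Section 6 recovers the coupling independence bound of [CWZZ25], which is not used elsewhere.

## 2 Preliminaries

We write $x\vee y=\max\{x,y\}$, $x\wedge y=\min\{x,y\}$ and $x_+=x\vee 0$. We say that $\hat x$ is *within a factor $t$* of $x$ if $x/t\le \hat x\le tx$. Throughout,
$$\Delta\ge 2,\qquad \beta\ge\Delta+1,\qquad \rho:=\frac{\Delta-1}{\beta-1}<1 .$$
Graphs are simple and have maximum degree at most $\Delta$. The set of edges at a vertex $v$ is $E(v)$, and $\deg(e)$ is the number of edges adjacent to an edge $e$.

### 2.1 List edge coloring

An *instance* $I=(G,\mathcal L)$ gives each edge $e$ a list $\mathcal L(e)\subseteq[q]$. A *coloring* of $I$ chooses a color from each list so that adjacent edges get different colors. Let $Z(I)$ be the number of colorings and $\mu=\mu_I$ the uniform distribution on them. The edge $e$ has $|\mathcal L(e)|-\deg(e)$ *extra colors*, and $I$ is *$\beta$-extra* if every edge has at least $\beta$ of them. If all lists equal $[q]$ and $q\ge3\Delta-1$, then $I$ is $(\Delta+1)$-extra.

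Let $I-e$ be the instance with $e$ deleted. Let $I^{va}$ be the instance with color $a$ *blocked* at $v$, that is, removed from the lists of all edges in $E(v)$. We write $I^{va,wb}$ for $(I^{va})^{wb}$, and so on. These operations commute, and repeating a blocking has no effect. Deleting $e$ gives each adjacent edge one more extra color. Blocking a color at $v$ costs each edge at $v$ at most one.

For an edge $e=vw$ we have
$$Z(I)=\sum_{c\in\mathcal L(e)}Z\big((I-e)^{vc,wc}\big),\tag{1}$$
where the term for $c$ counts the colorings that give $e$ the color $c$. If $I$ is $\beta$-extra, so is each instance on the right. Coloring $e$ last shows that
$$Z(I)\ge\big(|\mathcal L(e)|-\deg(e)\big)\,Z(I-e).\tag{2}$$
In particular, $Z(I)>0$ when $I$ is $1$-extra.

### 2.2 Correlation decay

The following notions are used only in Sections 5 and 6. A *pinning* $\sigma$ on an edge set $\Lambda$ is the restriction of a coloring to $\Lambda$. We write $\mu^\sigma$ for the conditional distribution and $\mu_e^\sigma$ for its marginal on $e$. The distance between two edges is the least distance between their endpoints.

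The *Wasserstein distance* $\mathcal W_1(\mu,\nu)$ is the least expected Hamming distance under a coupling of $\mu$ and $\nu$. By Kantorovich–Rubinstein duality [Vil03, Theorem 1.14], it equals the maximum of $\sum_x f(x)(\mu(x)-\nu(x))$ over $1$-Lipschitz functions $f$. Hence it is a norm of $\mu-\nu$.

## 3 Recursion and marginals

### 3.1 Ratios and marginal bounds

**Definition 3.** A *query* is a tuple $Q=(I,v,a,b)$ of an instance, a vertex and two colors such that:

- $v$ has degree at most $\Delta-1$;
- in $I^{va,vb}$, the edges at $v$ have at least $\beta-1$ extra colors and all other edges have at least $\beta$.

Its *ratio* is $R(Q):=Z(I^{va})/Z(I^{vb})$.

Ratios determine marginals. If $I$ is $\beta$-extra, $e=vw$ and $b\in\mathcal L(e)$, then (1) gives
$$\frac1{\mu_e(b)}=\frac{Z(I)}{Z((I-e)^{vb,wb})}=\sum_{c\in\mathcal L(e)}R\big((I-e)^{wc},v,c,b\big)\,R\big((I-e)^{vb},w,c,b\big).\tag{3}$$
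These tuples are queries. Indeed, in $I-e$ both $v$ and $w$ have degree at most $\Delta-1$, the edges at either have at least $\beta+1$ extra colors, and no edge meets both.

For the rest of this section, fix a query $Q=(I,v,a,b)$ with $a\ne b$, and put
$$A=Z(I^{va}),\qquad B=Z(I^{vb}),\qquad N=Z(I^{va,vb})>0 .$$
For $e=vw\in E(v)$, let $m_e\ge\beta-1$ be its number of extra colors in $I^{va,vb}$, and put
$$H_e=(I-e)^{va,vb},\qquad A_e=\mathbf 1[b\in\mathcal L(e)]\,Z(H_e^{wb}),\qquad B_e=\mathbf 1[a\in\mathcal L(e)]\,Z(H_e^{wa}).$$
Thus $A_e$ counts the colorings of $I^{va}$ that give $e$ the color $b$, and $B_e$ counts those of $I^{vb}$ that give $e$ the color $a$. Sums over $e$ range over $E(v)$. A color appears at most once at $v$, so
$$A=N+\sum_eA_e,\qquad B=N+\sum_eB_e.\tag{4}$$

**Lemma 4 (Marginal bound).** *We have $A_e,B_e\le N/m_e$ for all $e\in E(v)$, and $1/2\le R(Q)\le2$.*

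*Proof.* Both $A_e$ and $B_e$ are at most $Z(H_e)$, and $N\ge m_eZ(H_e)$ by (2). By (4), $A$ and $B$ then lie between $N$ and $(1+\rho)N$. ∎

### 3.2 The recursion

By (4), the number $T:=N+\sum_e(A_e\vee B_e)$ can be written in two ways:
$$T=B+\sum_e(A_e-B_e)_+=A+\sum_e(B_e-A_e)_+ .\tag{5}$$
We will compute $R(Q)=A/B$ as the quotient of $T/B$ and $T/A$. For $e=vw$ with $b\in\mathcal L(e)$, we have
$$x_e:=\frac{B_e}{A_e}=\mathbf 1[a\in\mathcal L(e)]\;R(H_e,w,a,b),\tag{6}$$
$$y_e:=\frac{B}{A_e}=\sum_{c\in\mathcal L(e)\setminus\{b\}}R\big((I-e)^{vb,wc},v,c,a\big)\;R(H_e,w,c,b),\tag{7}$$
$$z_e:=\frac BN=R(I^{vb},v,b,a).\tag{8}$$
Equations (6) and (8) follow from the definitions. The term for $c$ in (7) telescopes to $Z((I-e)^{vb,vc,wc})/A_e$, so (7) is (1) applied to $I^{vb}$. When $a\in\mathcal L(e)$, define $x'_e=A_e/B_e$, $y'_e=A/B_e$ and $z'_e=A/N$. They satisfy the same formulas with $a$ and $b$ exchanged.

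We call the tuples in these formulas the *children of $Q$ through $e$*. A child is *near* if its vertex is $v$ and *far* if its vertex is $w$.

**Lemma 5 (Recursion).** *Every child is a query, and its total list size is smaller than that of $I$. Moreover,*
$$R(Q)=\frac{\displaystyle 1+\sum_{e:\,b\in\mathcal L(e)}\frac{(1-x_e)_+}{y_e\vee m_ez_e}}{\displaystyle 1+\sum_{e:\,a\in\mathcal L(e)}\frac{(1-x'_e)_+}{y'_e\vee m_ez'_e}}.\tag{9}$$

*Proof.* The instance $H_e$ is $\beta$-extra, its edges at $w$ have at least $\beta+1$ extra colors, and $w$ has degree at most $\Delta-1$ in it. So the far children are queries. For a near child in (7), blocking its two colors gives $H_e^{vc,wc}$, which has at least $\beta-1$ extra colors at $v$ and at least $\beta$ elsewhere. For the child in (8), blocking its two colors gives $I^{va,vb}$. So the near children are queries too. Each of these children has lost the color $b$ from $\mathcal L(e)$, or has lost $e$ altogether. The primed children are symmetric.

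Lemma 4 gives $y_e\ge m_ez_e$. Hence the numerator of (9) is $1+\sum_e(A_e-B_e)_+/B=T/B$. Likewise the denominator is $T/A$. ∎

The term $m_ez_e$ is the cap. It changes nothing on exact values and matters only for estimates.

### 3.3 One-step contraction

**Lemma 6 (Contraction).** *Let $\varepsilon>0$, and for each $e\in E(v)$ let $\xi_e,\eta_e$ satisfy*
$$\varepsilon\le\xi_e\le\eta_e,\qquad \xi_e+\eta_e\le\Big(1+\frac{m_e}{\Delta-1}\Big)\varepsilon .$$
*In (6)–(8) and their primed versions, replace each ratio by an estimate, within a factor $1+\xi_e$ for near children and $1+\eta_e$ for far children. Mark the resulting values with hats, and suppose that $\hat x_e\hat x'_e=1$ whenever $a,b\in\mathcal L(e)$. Then the resulting value $\hat R$ of (9) is within a factor $1+\varepsilon$ of $R(Q)$.*

*Proof.* Put $\hat A_e=B/(\hat y_e\vee m_e\hat z_e)$ and $\hat B_e=A/(\hat y'_e\vee m_e\hat z'_e)$, and let
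$$U_e=B_e+(1-\hat x_e)_+\hat A_e,\qquad V_e=A_e+(1-\hat x'_e)_+\hat B_e .$$
The second term of $U_e$ is omitted if $b\notin\mathcal L(e)$, and that of $V_e$ if $a\notin\mathcal L(e)$. By (4) and (9),
$$\frac{R(Q)}{\hat R}=\frac{N+\sum_eV_e}{N+\sum_eU_e}.$$
By the symmetry between $a$ and $b$, it suffices to bound this by $1+\varepsilon$.

Fix $e$, and write $s=1+\xi_e$ and $t=1+\eta_e$, so that $s\le t$. The values $\hat x_e,\hat y_e,\hat z_e$ are within factors $t$, $st$, $s$ of $x_e,y_e,z_e$ respectively, and likewise for the primed values. Together with $y_e\ge m_ez_e$, this gives
$$\hat A_e\ge\frac{A_e}{st},\qquad \hat B_e\le stB_e\wedge\frac{tN}{m_e}.\tag{10}$$
We claim that
$$V_e\le st\,U_e\wedge\frac{tN}{m_e}.\tag{11}$$
If neither $a$ nor $b$ is in $\mathcal L(e)$, then $U_e=V_e=0$. If exactly one is, then whichever of $\hat x_e,\hat x'_e$ is defined equals $0$. If both are, then $\hat x_e\hat x'_e=1$. So two cases remain.

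- *Case $b\in\mathcal L(e)$ and $\hat x_e\le1$.* Here $V_e=A_e\le N/m_e$. Since $B_e\ge\hat x_eA_e/t$, (10) gives
$$U_e\ge\hat x_e\frac{A_e}{t}+(1-\hat x_e)\frac{A_e}{st}\ge\frac{V_e}{st}.$$
- *Case $a\in\mathcal L(e)$ and $\hat x'_e\le1$.* Here $U_e=B_e$. Since $A_e\le\hat x'_e\,tB_e$,
$$V_e\le\hat x'_e\,(tB_e)+(1-\hat x'_e)\,\hat B_e .$$
By Lemma 4 and (10), both $tB_e$ and $\hat B_e$ are at most the right side of (11).

This proves (11). Using both of its bounds and $s\ge1+\varepsilon$, we get
$$V_e-(1+\varepsilon)U_e\le\Big(1-\frac{1+\varepsilon}{st}\Big)\frac{tN}{m_e}=\Big(\eta_e+\frac{\xi_e-\varepsilon}{s}\Big)\frac N{m_e}\le\frac{\varepsilon N}{\Delta-1}.$$
There are at most $\Delta-1$ edges at $v$, so summing gives $N+\sum_eV_e\le(1+\varepsilon)(N+\sum_eU_e)$. ∎

## 4 FPTAS for counting edge colorings on general graphs

The formal version of Theorem 1 is as follows.

**Theorem 7.** *There is a deterministic algorithm that, given a $(\Delta+1)$-extra instance $I$ with $n\ge2$ edges and maximum degree at most $\Delta$, and given $0<\delta<1$, outputs $\hat Z$ with*
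$$(1-\delta)Z(I)\le\hat Z\le(1+\delta)Z(I)$$
*in time $q^{O(1)}(n/\delta)^{O(\Delta\log\Delta)}$. The implied constants are absolute.*

This contains the theorem of [CWZZ25], which treats $(\Delta+2)$-extra instances over a fixed color set with $\Delta\ge4$.

### 4.1 Estimating ratios

For a query $Q=(I,v,a,b)$ and $\varepsilon>0$, define $\mathrm{Est}(Q,\varepsilon)$ as follows.

> 1. If $a=b$ or $\varepsilon\ge1$, return $1$.
> 2. Otherwise let $\lambda_e=\frac12\big(1+\frac{m_e}{\Delta-1}\big)$ for $e\in E(v)$. Return the value of (9), using $\mathrm{Est}(Q',\lambda_e\varepsilon)$ in place of $R(Q')$ for each child $Q'$ through $e$.

An edge with a long list has many children, but they are computed less accurately. This keeps the exponent independent of $q$. The device is the computationally efficient correlation decay of [LLY13].

**Lemma 8.** *$\mathrm{Est}(Q,\varepsilon)$ is within a factor $1+\varepsilon$ of $R(Q)$. Computing it executes Step 2 at most $2\varepsilon^{-C}$ times, where $C=O(\Delta\log\Delta)$.*

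*Proof.* Since $m_e\ge\Delta$, we have $\lambda_e\ge\lambda:=1+\frac1{2\Delta}$. So the recursion terminates, and we use induction on its height. For Step 1 both assertions hold, by Lemma 4.

Consider Step 2. Exchanging the two colors of a query inverts the value of $\mathrm{Est}$, because it exchanges the numerator and denominator of (9). Hence $\hat x_e\hat x'_e=1$ when $a,b\in\mathcal L(e)$. Lemma 6 with $\xi_e=\eta_e=\lambda_e\varepsilon$ gives the accuracy.

There are at most $4|\mathcal L(e)|$ calls through $e$, and
$$|\mathcal L(e)|\le m_e+2+\deg(e)\le m_e+2\Delta-1\le3\Delta\lambda_e .$$
Define $C$ by $\lambda^{C-1}=24\Delta^2$, so that $C=O(\Delta\log\Delta)$. Since $\varepsilon<1$, the number of executions of Step 2 is at most
$$1+\sum_e12\Delta\lambda_e\cdot2(\lambda_e\varepsilon)^{-C}\le1+24\Delta^2\lambda^{1-C}\varepsilon^{-C}\le2\varepsilon^{-C}.\qquad∎$$

### 4.2 Proof of the main theorem

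*Proof of Theorem 7.* Take $\beta=\Delta+1$ and $I_0=I$. Given $I_{i-1}$, choose an edge $e=vw$ and a color $b$ in its list, and put $I_i=(I_{i-1}-e)^{vb,wb}$. All these instances are $\beta$-extra and $Z(I_n)=1$, so
$$Z(I)=\prod_{i=1}^n\frac{Z(I_{i-1})}{Z(I_i)}.$$
Expand each factor by (3), and replace every ratio by its estimate with $\varepsilon=1/\lceil4n/\delta\rceil$. By Lemma 8, the result $\hat Z$ is within a factor $(1+\varepsilon)^{2n}\le\exp(\delta/2)\le1+\delta$ of $Z(I)$, as required.

We estimate at most $2nq$ ratios. By Lemma 8, $\hat Z$ is therefore the value of a formula of size $\mathrm{poly}(n,q)\,\varepsilon^{-C}$ in the operations $+,-,\times,\div,\vee$, with integer leaves between $0$ and $q$. The formula can be built in time polynomial in this size. Each subformula has a rational value whose bit length is $O(\log q)$ times its size. So exact evaluation takes time $q^{O(1)}(n/\delta)^{O(\Delta\log\Delta)}$. ∎

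## 5 Strong spatial mixing on general graphs

The formal version of Theorem 2 is as follows.

**Theorem 9.** *Let $I$ be a $\beta$-extra instance, let $\sigma,\tau$ be pinnings on $\Lambda$, and let $e\notin\Lambda$. If $\sigma$ and $\tau$ agree on all edges of $\Lambda$ at distance less than an integer $K$ from $e$, then*
$$\|\mu_e^\sigma-\mu_e^\tau\|_{\mathrm{TV}}\le6\rho^{K-1}.$$

The rate proved for trees in [CWZZ25] has the form $(1+r^2)/2$ with $r\ge\Delta/(\beta-1)$, so it is at least $\rho$. Their constant is also larger than $6$ divided by their rate. Thus Theorem 9 implies their bound.

**Lemma 10.** *Let $Q=(I,v,a,b)$ and $Q'=(I',v,a,b)$ be queries on the same graph, and let $k\ge0$ be an integer. Suppose that the lists of $I$ and $I'$ agree on every edge with an endpoint at distance less than $k$ from $v$. Then $R(Q')$ is within a factor $1+3\rho^k$ of $R(Q)$.*

*Proof.* We use induction on the total list size of $I$. The case $a=b$ is trivial, and the case $k=0$ follows from Lemma 4.

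Otherwise the lists at $v$ agree. So (9) is the same formula for $Q$ and $Q'$, and their children correspond in pairs. The two members of a pair arise by the same deletion and blockings, and deleting an edge does not decrease distances. Hence near pairs satisfy the hypothesis with $k$, and far pairs with $k-1$.

Use the exact ratios of the children of $Q'$ as estimates for those of $Q$. They satisfy $\hat x_e\hat x'_e=1$ when $a,b\in\mathcal L(e)$, and they give $\hat R=R(Q')$ by Lemma 5. By induction, Lemma 6 applies with $\xi_e=\varepsilon=3\rho^k$ and $\eta_e=\varepsilon/\rho\le\varepsilon m_e/(\Delta-1)$. ∎

*Proof of Theorem 9.* We may assume $K\ge2$. For each pinning, delete the edges of $\Lambda$ and block their colors at their endpoints. This gives two $\beta$-extra instances on the same graph, whose marginals on $e$ are $\mu_e^\sigma$ and $\mu_e^\tau$.

An edge whose two lists differ is adjacent to an edge where $\sigma$ and $\tau$ differ. Both its endpoints are therefore at distance at least $K-1$ from both endpoints of $e$. So $e$ has the same list in the two instances, and Lemma 10 applies with $k=K-1$ to all the ratios in (3).

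With $\varepsilon=3\rho^{K-1}$, we get $\mu_e^\tau(b)\ge(1+\varepsilon)^{-2}\mu_e^\sigma(b)$ for every $b$. The total variation distance is thus at most $1-(1+\varepsilon)^{-2}\le2\varepsilon$. ∎

## 6 Coupling independence

Applying (5) to distributions gives back the coupling of [CWZZ25]. The argument in this section is theirs, written in the present notation.

**Theorem 11.** *If $I$ is $\beta$-extra, $e$ is an edge and $a,b\in\mathcal L(e)$, then*
$$\mathcal W_1(\mu^{e\leftarrow a},\mu^{e\leftarrow b})\le\frac{1+\rho}{1-\rho}.$$
*For $\beta\ge(1+\gamma)\Delta+1$ with $\gamma>0$, this is at most $1+2/\gamma$.*

*Proof.* Let $\kappa=\rho/(1-\rho)$. We show by induction on the total list size that $\mathcal W_1(\mu_{I^{va}},\mu_{I^{vb}})\le\kappa$ for every query $(I,v,a,b)$. The theorem follows, because the pinned edge costs at most $1$ and the two queries in the term $c=a$ of (3) cost at most $\kappa$ each.

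Assume $a\ne b$, and let $\mu_A,\mu_B,\mu_{A_e},\mu_{B_e}$ be uniform on the colorings counted by $A,B,A_e,B_e$. The partition behind (4) gives $A\mu_A-B\mu_B=\sum_e(A_e\mu_{A_e}-B_e\mu_{B_e})$. Combining this with (5) yields
$$T(\mu_A-\mu_B)=\sum_e\Big[(A_e\wedge B_e)(\mu_{A_e}-\mu_{B_e})+(A_e-B_e)_+(\mu_{A_e}-\mu_B)+(B_e-A_e)_+(\mu_A-\mu_{B_e})\Big],$$
where terms with coefficient zero are omitted.

The first difference has norm at most $1+\kappa$, by the child in (6). For the second, condition $\mu_B$ on the color $c$ of $e$. The two children in the term for $c$ in (7) then give the bound $1+2\kappa$. The third difference is symmetric. The coefficients sum to $T-N\le\rho N$ by Lemma 4, so
$$\mathcal W_1(\mu_A,\mu_B)\le\frac{\rho}{1+\rho}(1+2\kappa)=\kappa.\qquad∎$$
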